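\documentclass[12pt]{article}

\usepackage{amssymb,amsmath,amsfonts}
\usepackage{booktabs}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}

\newtheorem{defi}{Definition}
\newtheorem{lem}{Lemma}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{rem}{Remark}
\newtheorem{coro}{Corollary}
\newtheorem{ex}{Example}
\newenvironment{proof}{\noindent\textbf{Proof.}~}{\hfill$\Box$\medskip}

\newcommand{\F}{\mathbb{F}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\rk}{rank}
\DeclareMathOperator{\tr}{tr}

\title{Gaussian mass inequalities in every genus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Gaussian mass of a unimodular lattice of rank $n$ is conjectured to be at
most that of $\Z^n$. Shi, Dai and Sol\'e studied the same inequality for Siegel
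theta series and proved it for lattices from binary self-dual codes and from
some quaternary ones. We prove it in every genus for every unimodular lattice of
rank at most $24$, including the Leech lattice and all Niemeier lattices. We also
prove it in any rank $n$ for unimodular lattices with $n-12$ orthogonal vectors
of norm $1$ or $2$. The main tool is a reflection inequality, which bounds the
theta series of a lattice with an involution by those of two other unimodular
lattices. Further cases follow by tensor products and gluing, and for all
self-dual $\Z_4$-codes with residue of dimension at most $6$. The conjecture in
arbitrary rank is not settled here.
\end{abstract}

\noindent{\bf Math Sc. Classification (2020):} 11H06, 11H56, 11F46, 94B05

\section{Introduction}

Let $L$ be a lattice of rank $n$ and let $Y$ be a positive-definite real
symmetric $g\times g$ matrix. The genus-$g$ Gaussian mass of $L$ is
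\[
G_L^{(g)}(Y)=\sum_{x_1,\ldots,x_g\in L}
\exp\Bigl(-\pi\sum_{a,b=1}^gY_{ab}(x_a,x_b)\Bigr),
\]
the value at $iY$ of the Siegel theta series of $L$. Put
$\Theta_g(Y)=G_\Z^{(g)}(Y)$, so that $\Z^n$ has mass $\Theta_g(Y)^n$. We study
the inequality
\begin{equation}\label{eq:main}
G_L^{(g)}(Y)\le\Theta_g(Y)^n\qquad\text{for all }g\ge1\text{ and all }Y>0.
\end{equation}

The case $g=1$ is the sharp form of the reverse Minkowski problem. Regev and
Stephens-Davidowitz asked for it for stable lattices~\cite{RSD24} and for
integral lattices~\cite{RSDint}, and proved it for very small and very large
parameters. Letwin, Reis and Rothvoss~\cite{LRR} recently gave a new proof of
the non-sharp reverse Minkowski bound. Bollauf and Lin~\cite{BL} stated the
conjecture for unimodular lattices, where it says that no such lattice is worse
than $\Z^n$ for the secrecy function of the Gaussian wiretap
channel~\cite{OSB}. Kominers proved the case $g=1$ for Construction~A lattices
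of binary self-dual codes~\cite{K1} and for all unimodular lattices of rank at
most $32$~\cite{K2}. Shi, Dai and Sol\'e~\cite{SDS} proved it for extremal
unimodular lattices.

Much less is known when $g$ is unrestricted. Following a suggestion of Kominers,
Shi, Dai and Sol\'e~\cite[Section~7]{SDS} proved \eqref{eq:main} for lattices
from binary self-dual codes. They also proved it for lattices from self-dual
$\Z_4$-codes whose residue has dimension at most $4$, or has generalized Hamming
weights $d_s\ge4s$. Inequality \eqref{eq:main} says much more than its
genus-one case. It is equivalent to
\[
\sum_{v\in L\otimes K}e^{-\pi(v,v)}\le\Bigl(\sum_{v\in K}e^{-\pi(v,v)}\Bigr)^n
\qquad\text{for every lattice }K.
\]
The genus-one proof in low rank works because $\Theta_L$ lies in a small
explicit space of modular forms. This is lost in high genus: from genus $12$ on,
the theta series of the $24$ even unimodular lattices of rank $24$ are linearly
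independent~\cite{BFW}.

This paper establishes the following results.
\begin{itemize}
\item Inequality \eqref{eq:main} holds for every unimodular lattice of rank at
most $24$, even or odd (Theorem~\ref{thm:main}). Hence it holds for
Construction~A from every self-dual code of length at most $24$ over every ring
$\Z_m$.
\item It holds in any rank $n$ if $L$ has $n-12$ pairwise orthogonal vectors of
norm $1$ or $2$ (Theorem~\ref{thm:main}). Lattices from binary self-dual codes
have $n$ such vectors.
\item The unimodular lattices satisfying \eqref{eq:main} are closed under tensor
products and under a gluing operation (Theorem~\ref{thm:closure}). This covers
every extremal Type~II lattice of rank $48$ with an involution other than $-1$.
\item It holds for every self-dual $\Z_4$-code whose residue code satisfies
$d_s\ge4s$ after at most $24$ suitable coordinates are deleted
(Theorem~\ref{thm:z4}). This contains both quaternary results of~\cite{SDS} and
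raises the admissible residue dimension from $4$ to $6$.
\end{itemize}
These results fall short of the conjecture in arbitrary rank. They also do not
solve the main problem of~\cite{SDS}, the case of all self-dual $\Z_4$-codes.

The method is as follows. An involution of $L$ has two eigenlattices, and gluing
each of them to a copy of itself gives two new unimodular lattices. By the
Cauchy--Schwarz inequality, the mass of $L$ is at most the geometric mean of
their masses. We use this to show that the largest ratio
$G_L^{(g)}(Y)/\Theta_g(Y)^{24}$ in rank $24$ is at most its own square root. The
Cauchy--Schwarz step generalizes the argument for binary codes
in~\cite{K1,SDS}. Reflecting a system and then passing to a maximizer is the
idea behind the chessboard estimates of statistical mechanics~\cite{FILS}.

The paper is organized as follows. Section~\ref{sec:prelim} fixes notation.
Section~\ref{sec:reflection} proves the reflection inequality.
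Section~\ref{sec:24} treats rank $24$ and proves the main theorem.
Section~\ref{sec:closure} gives the closure properties, and
Section~\ref{sec:z4} deals with quaternary codes. Section~\ref{sec:conclusion}
concludes.

\section{Preliminaries}\label{sec:prelim}

All lattices are positive definite, and \emph{unimodular} means $L=L^*$. The
norm of $x$ is $(x,x)$. A \emph{root} is a vector of norm $2$, and a
\emph{short vector} is a vector of norm $1$ or $2$. The reflection in a short
vector of an integral lattice preserves that lattice, and a vector of norm $1$
spans an orthogonal summand.

\begin{defi}
For an integral lattice $L$, let $\rho(L)$ be the largest number of pairwise
orthogonal short vectors in $L$. The \emph{defect} of $L$ is
$\delta(L)=\rk L-\rho(L)$.
\end{defi}

Unless stated otherwise, $g$ and $Y$ are fixed and are omitted from the
notation. For a lattice $M$ and a tuple $d=(d_1,\ldots,d_g)$ of vectors in its
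real span, let $G_{M+d}$ be the sum defining $G_M$, taken over $x_a\in M+d_a$.
Poisson summation gives $G_{M+d}\le G_M$. Put
\[
r(L)=\frac{G_L}{\Theta_g^{\,\rk L}}.
\]
Then $r(L\oplus L')=r(L)r(L')$ and $r(\Z)=1$, and our goal is $r(L)\le1$.

We use gluing theory as in \cite[Chap.~4]{SPLAG}. Let $M$ be a primitive
sublattice of a unimodular lattice $L$, with orthogonal complement $M'$. Then
$L$ projects onto $M^*$ and onto $M'^*$, and
\begin{equation}\label{eq:glue}
L=\bigcup_{d\in M^*/M}(M+d)\times(M'+\varphi(d))
\end{equation}
for an isomorphism $\varphi:M^*/M\to M'^*/M'$ that changes the sign of the
discriminant bilinear form. Conversely, every such $\varphi$ defines a unimodular
lattice in which $M$ and $M'$ are each other's orthogonal complements.

The class $i$ of $A_k^*/A_k=\Z/(k+1)$ has minimal norm $i(k+1-i)/(k+1)$ for
$0\le i\le k$. The group $D_k^*/D_k$ has a vector class of minimal norm $1$ and
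two spinor classes of minimal norm $k/4$. Norms are constant modulo $2$ on each
class.

We need two classifications, both from \cite[Chap.~16]{SPLAG}.
\begin{enumerate}
\item[(C1)] An even unimodular lattice of rank $24$ is either the Leech lattice
or has one of $23$ root systems of rank $24$. Those having a component $A_k$ or
$D_k$ with $k$ odd are
\[
A_1^{24},\ A_3^8,\ A_5^4D_4,\ A_7^2D_5^2,\ A_9^2D_6,\ A_{11}D_7E_6,\
A_{15}D_9,\ A_{17}E_7.
\]
The lattice with root system $A_1^{24}$ is Construction~A of the binary Golay
code.
\item[(C2)] A nonzero unimodular lattice of rank at most $18$ with no vector of
norm $1$ has one of the following root systems, which has full rank:
\[
\begin{gathered}
E_8,\ D_{12},\ E_7^2,\ E_8^2,\ D_{16},\ D_8^2,\ D_{10}E_7A_1,\ D_6^3;\\
A_{15},\ A_{11}E_6,\ A_{17}A_1,\ A_9^2.
\end{gathered}
\]
\end{enumerate}

\section{A reflection inequality}\label{sec:reflection}

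\subsection{Doubles}

An integral lattice $M$ is \emph{$2$-elementary} if $2M^*\subseteq M$. In that
case $M^*/M\cong\F_2^{a}$ for some $a=a(M)$. The lattice $M^\#=\sqrt2M^*$ has
dual $M/\sqrt2$. It is again $2$-elementary, and $a(M)+a(M^\#)=\rk M$.

\begin{defi}
The \emph{double} of a $2$-elementary lattice $M$ is
\[
\mathcal D(M)=\{(x,x')\in M^*\oplus M^*:\ x-x'\in M\}.
\]
\end{defi}

\begin{lem}\label{lem:double}
The lattice $\mathcal D(M)$ is unimodular, contains $M\oplus M$, and is isometric
to $\mathcal D(M^\#)$. Moreover
\begin{equation}\label{eq:double}
G_{\mathcal D(M)}=\sum_{d\in(M^*/M)^g}G_{M+d}^{\,2}.
\end{equation}
If $M$ is unimodular, then $\mathcal D(M)$ and $\mathcal D(\sqrt2M)$ are both
isometric to $M\oplus M$.
\end{lem}

\begin{proof}
The inner product of $(x,x')$ and $(y,y')$ in $\mathcal D(M)$ is congruent to
$2(x,y)$ modulo $\Z$, so it is an integer. The index of $M\oplus M$ in
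$\mathcal D(M)$ is $\det M$. Hence $\mathcal D(M)$ is unimodular.

For $(x,x')\in\mathcal D(M)$, both $x-x'$ and $x+x'$ lie in $M$. So the isometry
\[
(x,x')\longmapsto\Bigl(\frac{x+x'}{\sqrt2},\frac{x-x'}{\sqrt2}\Bigr)
\]
sends $(x,x')$ to a pair of vectors of $(M^\#)^*$ with difference
$\sqrt2x'\in M^\#$. It therefore maps $\mathcal D(M)$ into $\mathcal D(M^\#)$,
and it is onto because both lattices are unimodular.

Formula \eqref{eq:double} holds because $\mathcal D(M)$ is the disjoint union of
the sets $(M+d)\times(M+d)$. If $M$ is unimodular, then
$\mathcal D(M)=M\oplus M$ and $M^\#=\sqrt2M$.
\end{proof}

\subsection{The inequality}

\begin{prop}\label{prop:reflection}
Let $L$ be unimodular and let $\sigma$ be an isometry of $L$ with $\sigma^2=1$.
Then the eigenlattices $M_\pm=\{x\in L:\sigma x=\pm x\}$ are $2$-elementary, and
\begin{equation}\label{eq:reflection}
r(L)^2\le r(\mathcal D(M_+))\,r(\mathcal D(M_-)).
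\end{equation}
\end{prop}

\begin{proof}
The lattices $M_\pm$ are primitive and are each other's orthogonal complements.
Every element of $M_\pm^*$ is the projection $(x\pm\sigma x)/2$ of some
$x\in L$, so $2M_\pm^*\subseteq M_\pm$.

The exponent in $G_L$ is the sum of the contributions of the two eigenspaces.
Thus \eqref{eq:glue} gives
\[
G_L=\sum_{d\in(M_+^*/M_+)^g}G_{M_++d}\,G_{M_-+\varphi(d)}.
\]
Since $\varphi$ is a bijection, the Cauchy--Schwarz inequality and
\eqref{eq:double} give $G_L^2\le G_{\mathcal D(M_+)}G_{\mathcal D(M_-)}$. The
ranks of the two doubles add up to $2\rk L$, and \eqref{eq:reflection} follows.
\end{proof}

\subsection{Orthogonal short vectors}

The next lemma is the binary theorem of \cite{K1} and \cite[Section~7.1]{SDS}. We
derive it from Proposition~\ref{prop:reflection}.

\begin{lem}\label{lem:framed}
If $L$ is unimodular and $\delta(L)=0$, then $r(L)\le1$.
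\end{lem}

\begin{proof}
Take $\rk L$ orthogonal short vectors and split off those of norm $1$. We may
then assume that $\sqrt2\Z^n\subseteq L$, so that $L$ is Construction~A of a
binary self-dual code $C$ of length $n=2k$.

Let $I$ be an information set of $C$. No nonzero codeword vanishes on $I$. No
nonzero codeword is supported in $I$ either, since it would be orthogonal to all
of $\F_2^I$. The sign change on $I$ preserves $L$, and both its eigenlattices are
therefore $\sqrt2\Z^k$. Both doubles are isometric to $\Z^{n}$ by
Lemma~\ref{lem:double}, and \eqref{eq:reflection} gives the claim.
\end{proof}

\begin{lem}\label{lem:sqrt}
For every unimodular lattice $L$ there is a unimodular lattice $L'$ of rank
$2\delta(L)$ such that $r(L)^2\le r(L')$.
\end{lem}

\begin{proof}
Let $\sigma$ be the product of the reflections in $\rho(L)$ orthogonal short
vectors. Then $M_-$ has rank $\rho(L)$ and contains these vectors. Since
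$\mathcal D(M_-)\supseteq M_-\oplus M_-$, it has defect $0$, and
$r(\mathcal D(M_-))\le1$ by Lemma~\ref{lem:framed}. Now apply
\eqref{eq:reflection} with $L'=\mathcal D(M_+)$.
\end{proof}

\section{Unimodular lattices of rank 24}\label{sec:24}

Call a unimodular lattice of rank $24$ \emph{exceptional} if its defect exceeds
$12$. For a lattice that is not exceptional, Lemma~\ref{lem:sqrt} does not
increase the rank. We show that every exceptional lattice has an involution of
trace zero, and that no double is exceptional.

\subsection{Even roots}

Let $R$ be an irreducible root lattice and let $w\in R^*$. A root $\alpha$ of $R$
is \emph{$w$-even} if $(\alpha,w)$ is even.

\begin{lem}\label{lem:even}
The lattice $R$ contains at least the following number of pairwise orthogonal
$w$-even roots.
\begin{center}
\begin{tabular}{lll}
\toprule
$R$ & class of $w$ in $R^*/R$ & number\\
\midrule
$A_k$, $k$ even & any & $k/2$\\
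$A_k$, $k$ odd & even & $(k+1)/2$\\
$A_k$, $k$ odd & odd & $(k-1)/2$\\
$D_k$, $k$ even & zero & $k$\\
$D_k$, $k$ even & vector & $k-2$\\
$D_k$, $k$ odd & zero or vector & $k-1$\\
$D_k$ & spinor & $\lfloor k/2\rfloor$\\
$E_6$, $E_7$, $E_8$ & any & $4$, $4$, $8$\\
\bottomrule
\end{tabular}
\end{center}
In particular, the number is at least $\frac12\rk R$ unless $R$ is $A_k$ or $D_k$
with $k$ odd.
\end{lem}

\begin{proof}
For $A_k$, the vector $w$ is the projection of some $z\in\Z^{k+1}$, and its class
is $\sum_iz_i$. Suppose that $z$ has $p$ odd and $q$ even entries. The root
$e_i-e_j$ is $w$-even if and only if $z_i\equiv z_j\pmod 2$. This gives
$\lfloor p/2\rfloor+\lfloor q/2\rfloor$ orthogonal $w$-even roots. For odd $k$,
the parity of the class is that of $p$.

For $D_k$, first let $w\in\Z^k$ have $p$ odd and $q$ even entries. Both roots
$e_i\pm e_j$ are $w$-even when $w_i\equiv w_j\pmod2$, which gives
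$2\lfloor p/2\rfloor+2\lfloor q/2\rfloor$ orthogonal roots. The class of $w$ is
zero exactly when $p$ is even. If instead $w\in(\Z+\frac12)^k$, then one of
$e_i\pm e_j$ is $w$-even for every pair $i\ne j$, and we take disjoint pairs.

In the remaining cases, the $w$-even roots form the root system of the
centralizer of an inner automorphism of order at most $2$ of the corresponding
simple Lie algebra. By \cite[Chap.~X]{Hel}, this system is $E_6$, $D_5$ or
$A_5A_1$ for $E_6$; it is $E_7$, $E_6$, $A_7$ or $D_6A_1$ for $E_7$; and it is
$E_8$, $D_8$ or $E_7A_1$ for $E_8$. Each of these contains the stated number of
orthogonal roots.
\end{proof}

\subsection{The exceptional lattices}

\begin{prop}\label{prop:exceptional}
Let $L$ be exceptional. Then:
\begin{enumerate}
\item[(i)] the root system of $L$ is empty, $A_1^8$ or $A_2^8$, and it is empty
if $L$ is even;
\item[(ii)] $L$ has an involution of trace $0$.
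\end{enumerate}
\end{prop}

\begin{proof}
Suppose that $L$ is even. If it has roots, then (C1) and Lemma~\ref{lem:even}
with $w=0$ give $\rho(L)\ge12$. So $L$ is the Leech lattice. In the standard
coordinates, the sign change on a dodecad of the Golay code is an involution of
trace $0$.

Now let $L$ be odd, with even sublattice $L_0$. There are three unimodular
lattices between $L_0$ and $L_0^*$, namely $L$ and two even ones
\cite[Chap.~17]{SPLAG}. Let $N$ be one of the even ones. Choose
$v\in L\setminus L_0$ and put $w=2v\in N$. Then
\[
L_0=\{x\in N:(x,w)\in2\Z\},\qquad L\setminus L_0\subseteq N+\tfrac12w.
\]
We record three consequences, which depend only on $w$ modulo $2N$.
\begin{enumerate}
\item[(a)] The roots of $L$ are the $w$-even roots of $N$.
\item[(b)] If $L$ has a vector of norm $1$, then $w+2N$ contains a vector of
norm~$4$.
\item[(c)] An isometry $\sigma$ of $N$ with $\sigma w\equiv w\pmod{2N}$ preserves
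$L$. Indeed, it preserves $L_0$, and $L$ is the only odd unimodular lattice
containing $L_0$.
\end{enumerate}

\emph{Case 1: $N$ is the Leech lattice.} By (a), $L$ has no roots. All norms in
$w+2N$ are divisible by $4$. Every nonzero class of $N/2N$ contains a vector of
norm $4$, $6$ or $8$, and $\operatorname{Aut}(N)$ is transitive on the vectors of
each of these norms \cite[Chap.~10]{SPLAG}. We may therefore replace $w$ by
$(4,4,0^{22})/\sqrt8$ or $(8,0^{23})/\sqrt8$. The sign change on a dodecad
avoiding the first two coordinates fixes $w$, and (c) proves (ii).

\emph{Case 2: $N$ has roots, and its root system is neither $A_1^{24}$ nor
$A_3^8$.} We show that $N$ has $12$ orthogonal $w$-even roots, so that by (a)
this case does not occur. Apply Lemma~\ref{lem:even} to the projection of $w$ on
each component. The claim is immediate unless the root system is one of the last
six listed in (C1). For those we also use that every vector of $N$ has even norm.
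\begin{itemize}
\item $A_{17}E_7$: the count is at least $8+4$.
\item $A_{11}D_7E_6$: the count is at least $5+3+4$.
\item $A_{15}D_9$: an odd class of $A_{15}$ has norms with denominator $16$,
while norms in $D_9^*$ lie in $\frac14\Z$. So the class in $A_{15}$ is even, and
the count is at least $8+4$.
\item $A_9^2D_6$: if at most one class in $A_9$ is odd, the count is at least
$4+5+3$. If both are odd, then $5w$ has class $5$ in both, and these contribute
$5$ modulo $2$ to its norm. So the class in $D_6$ is the vector class, and the
count is at least $4+4+4$.
\item $A_7^2D_5^2$: if some class in $D_5$ is not a spinor class, the count is at
least $3+3+2+4$. Otherwise the two $D_5$ components contribute $\frac12$ modulo
$1$ to the norm of $w$. An odd class of $A_7$ contributes $-\frac18$ modulo $1$,
and an even class contributes an element of $\frac12\Z$. So both classes in $A_7$
are even, and the count is at least $4+4+2+2$.
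\item $A_5^4D_4$: each component $A_5$ in which $w$ has odd class contributes
$\frac32$ modulo $2$ to the norm of $3w$, and the other components $A_5$
contribute $0$. A nonzero class of $D_4$ contributes $1$. So the number of odd
classes is even. If it is at most $2$, the count is at least $2+2+3+3+2$. If it
is $4$, the class in $D_4$ is zero and the count is at least $2+2+2+2+4$.
\end{itemize}

\emph{Case 3: $N$ has root system $A_1^{24}$.} Write $w=x/\sqrt2$ with
$x\in\Z^{24}$, and let $u$ be the support of the Golay codeword $x\bmod2$. By
(a), the root system of $L$ is $A_1^{24-|u|}$. As $L$ is exceptional, $|u|$ is
$16$ or $24$, which proves (i).

The sign change on a set $T$ of coordinates fixes $w$ modulo $2N$ whenever
$T\cap u$ is the support of a codeword. If $|u|=24$, take a dodecad for $T$. If
$|u|=16$, then $u$ is the complement of an octad and so contains an octad; let
$T$ consist of the latter and four coordinates outside $u$. In both cases
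$|T|=12$, and (c) proves (ii).

\emph{Case 4: $N$ has root system $A_3^8$.} Let $j$ be the number of components
in which $w$ has odd class. Such a class has norm $\frac34$ modulo $1$, and an
even class has integral norm, so $4$ divides $j$. Lemma~\ref{lem:even} gives
$\rho(L)\ge16-j$, so $j=8$. By (a), the roots of $L$ then generate a lattice
$Q\cong A_2^8$, which proves (i). Every vector of $w+2N$ has odd class in all
components, hence norm at least $6$. By (b), $L$ has no vector of norm $1$.

We determine $L$. The index of $Q$ in its primitive closure in $L$ divides
$\det Q=3^8$. It is also a power of $2$, because $Q$ is primitive in $A_3^8$ and
$A_3^8\cap L$ has $2$-power index in $L$. So $Q$ is primitive. Its orthogonal
complement $T$ has rank $8$ and $T^*/T\cong\F_3^8$. Hence $T=3T^*$, and
$T/\sqrt3$ is unimodular. Since $L$ is odd, $Q$ is even and $[L:Q\oplus T]$ is
odd, the lattice $T$ is odd. Thus $T=\sqrt3\Z^8$.

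Identify $Q^*/Q$ and $T^*/T$ with $\F_3^8$ in the natural way, and write the glue
map as $x\mapsto Ax$, where $A$ has entries $0,\pm1$. The coset of $Q\oplus T$
indexed by $x$ has minimal norm
\[
\tfrac13\bigl(2\wt(x)+\wt(Ax)\bigr).
\]
For $x\ne0$ this is an integer and is at least $3$, since all short vectors of
$L$ lie in $Q$. Taking $x=e_i$ shows that every column of $A$ has weight $7$.
Taking $x=e_i\pm e_j$ shows that the sum and the difference of two columns have
weight $5$ or $8$ modulo~$3$.

Suppose that two columns agree in $p$ of their common nonzero positions. If their
zeros were in the same row, the two weights would be $p$ and $7-p$, which is
impossible. So the weights are $p+2$ and $8-p$, forcing $p=3$. The columns are
therefore orthogonal over $\Z$, and $A^{T}A=7I_8$.

Up to signed permutations of rows and of columns there is only one such
matrix~\cite{CRS}, and these operations are induced by isometries of $T$ and $Q$.
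We may thus take for $A$ the Paley matrix indexed by $\F_7\cup\{\infty\}$:
\[
A_{ij}=\Bigl(\frac{j-i}{7}\Bigr),\quad A_{\infty j}=1,\quad A_{i\infty}=-1,\quad
A_{\infty\infty}=0\qquad(i,j\in\F_7).
\]
Define a signed permutation by $Pe_i=e_{-i}$ for $i\in\F_7$ and
$Pe_\infty=-e_\infty$. Then $P^2=I$ and $\tr P=0$. Since $-1$ is not a square
modulo $7$, we have $PAP=-A$. Let $\sigma$ act as $P$ on the eight summands of
$Q$ and as $-P$ on $T$. It sends the glue word $(x,Ax)$ to
$(Px,-PAx)=(Px,APx)$, so it preserves $L$. It is an involution of trace
$2\tr P-\tr P=0$.
\end{proof}

\subsection{Doubles are not exceptional}

\begin{prop}\label{prop:doubles}
If $M$ is $2$-elementary of rank $12$, then $\delta(\mathcal D(M))\le12$.
\end{prop}

\begin{proof}
By Lemma~\ref{lem:double} we may replace $M$ by $M^\#$, so assume that
$a=a(M)\le6$. The discriminant bilinear form of $M$ is a nondegenerate symmetric
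form over $\F_2$. It is alternating exactly when all norms in $M^*$ are integers,
and then $a$ is even. Otherwise it has an orthonormal basis, and so is isomorphic
to the discriminant bilinear form of $A_1^a$.

Suppose first that $a=6$ and that the forms of both $M$ and $M^\#$ are
alternating. Then $M$ is even and $M^*$ has integral norms, so $\mathcal D(M)$ is
even. Blichfeldt's bound~\cite{Bl} for the Hermite constant gives
\[
\min M\le\frac2\pi\,\Gamma(8)^{1/6}\,(2^6)^{1/12}<4.
\]
So $M$ has a root. By Proposition~\ref{prop:exceptional}(i), $\mathcal D(M)$ is
not exceptional.

In all other cases we may assume, exchanging $M$ and $M^\#$ if $a=6$, that either
the form of $M$ is not alternating or $a\le4$. In the first case glue $M$ to
$A_1^a$. In the second case the form of $M\oplus A_1$ is not alternating, and we
glue this lattice to $A_1^{a+1}$. Either way, $M$ is the orthogonal complement of
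$j\le6$ pairwise orthogonal roots in a unimodular lattice of rank $12+j\le18$.
Write this lattice as $\Z^m\oplus U$, where $U$ has no vector of norm $1$. Each
of the $j$ roots lies in $\Z^m$ or in $U$.

Suppose that $U$ is zero or belongs to the first row of (C2). In a root system
with components of types $A_1$, $D_{2k}$, $E_7$ and $E_8$, the roots orthogonal
to a given root form a system of the same kind, of rank one less. Also,
orthogonal roots of $\Z^m$ extend to $m$ orthogonal short vectors. Hence
$\delta(M)=0$, and so $\delta(\mathcal D(M))=0$.

Suppose that $U$ belongs to the second row of (C2). We claim that $M$ contains a
root system $A_3$. The roots of $A_k$ orthogonal to $i$ given orthogonal roots of
$A_k$ form a system $A_{k-2i}$. This proves the claim for $A_{15}$ and
$A_{17}A_1$. For $A_9^2$, one component contains at most three of the $j$ roots,
and the claim follows again. For $A_{11}E_6$, either $A_{11}$ contains at most
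four of them, or $E_6$ contains at most one and leaves at least $A_5$. So
$\mathcal D(M)$ contains $A_3$, and it is not exceptional by
Proposition~\ref{prop:exceptional}(i).
\end{proof}

\subsection{Completion of the proof}

\begin{thm}\label{thm:main}
Let $L$ be a unimodular lattice of rank $n$. If $n\le24$, or if
$\delta(L)\le12$, then
\[
G_L^{(g)}(Y)\le\Theta_g(Y)^n
\]
for every $g\ge1$ and every positive-definite real symmetric $g\times g$
matrix~$Y$.
\end{thm}

\begin{proof}
Fix $g$ and $Y$. There are finitely many unimodular lattices of rank $24$ up to
isometry. Let $\lambda$ be the largest value of $r$ on them. Adding summands $\Z$
does not change $r$, so $r(L)\le\lambda$ for every unimodular lattice of rank at
most $24$. By Lemma~\ref{lem:sqrt}, in any rank,
\begin{equation}\label{eq:contract}
\delta(L)\le12\quad\Longrightarrow\quad r(L)\le\sqrt\lambda.
\end{equation}

Now let $L$ be exceptional. By Proposition~\ref{prop:exceptional}, it has an
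involution whose eigenlattices $M_\pm$ both have rank $12$. By
Proposition~\ref{prop:doubles} and \eqref{eq:contract}, we have
$r(\mathcal D(M_\pm))\le\sqrt\lambda$. Then \eqref{eq:reflection} gives
$r(L)\le\sqrt\lambda$.

Thus $r(L)\le\sqrt\lambda$ for every unimodular lattice of rank $24$. Taking the
maximum gives $\lambda\le\sqrt\lambda$, so $\lambda\le1$. This proves the first
case, and \eqref{eq:contract} proves the second.
\end{proof}

\begin{coro}
For every $m\ge2$, the Construction~A lattice of every self-dual $\Z_m$-code of
length at most $24$ satisfies \eqref{eq:main}.
\end{coro}

\begin{rem}
\normalfont
In genus one, \cite{SDS} bounds averages of the Gaussian mass over several finite
families of lattices. When $g$ is unrestricted, such a bound is no weaker than the
bound for each member. Indeed, the block diagonal matrix with $N$ blocks equal to
$Y$ turns $r(L)$ into $r(L)^N$. If an average of these powers with positive
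weights is at most $1$ for all $N$, then $r(L)\le1$ for every member.
\end{rem}

\section{Tensor products and gluing}\label{sec:closure}

\begin{thm}\label{thm:closure}
Let $L_1$ and $L_2$ be unimodular lattices satisfying \eqref{eq:main}. Then
\eqref{eq:main} holds for $L_1\otimes L_2$. It also holds for every unimodular
lattice $L$ with an involution whose eigenlattices are isometric to $\sqrt2L_1$
and $\sqrt2L_2$.
\end{thm}

\begin{proof}
Let $n_i=\rk L_i$ and let $B$ be a Gram matrix of $L_2$. Expanding in a basis of
$L_2$ and applying \eqref{eq:main} twice gives
\[
G^{(g)}_{L_1\otimes L_2}(Y)=G^{(n_2g)}_{L_1}(B\otimes Y)
\le\Theta_{n_2g}(B\otimes Y)^{n_1}=G^{(g)}_{L_2}(Y)^{n_1}
\le\Theta_g(Y)^{n_1n_2}.
\]
For the second statement, Lemma~\ref{lem:double} gives
$\mathcal D(\sqrt2L_i)\cong L_i\oplus L_i$. So \eqref{eq:reflection} becomes
$r(L)\le r(L_1)r(L_2)$.
\end{proof}

The lattices $L$ in the second statement are those of the form
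\[
\tfrac1{\sqrt2}\{(x,y)\in L_1\oplus L_2:\ y\bmod 2L_2=\varphi(x\bmod 2L_1)\},
\]
where $\varphi:L_1/2L_1\to L_2/2L_2$ is any isomorphism preserving inner products
modulo $2$. The operation can be iterated.

\begin{ex}
\normalfont
All tensor products of unimodular lattices of rank at most $24$ satisfy
\eqref{eq:main}, for instance all tensor powers of the Leech lattice.
\end{ex}

\begin{ex}
\normalfont
Let $L$ be an extremal Type~II lattice of rank $48$. Nebe~\cite{Nebe} showed that
if $\sigma\ne-1$ is an involution of $L$, then each eigenlattice of $\sigma$ is
$\sqrt2$ times the Leech lattice or the odd Leech lattice. Hence $L$ satisfies
\eqref{eq:main} as soon as it has such an involution. For these lattices, and for
the Leech lattice, the extremal Type~II bound of~\cite{SDS} thus extends in its
non-strict form to every genus.
\end{ex}

\section{Quaternary codes}\label{sec:z4}

Let $C\subseteq\Z_4^n$ be self-dual, with residue code $R=C\bmod2$ and lattice
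\[
A_4(C)=\tfrac12\{z\in\Z^n:z\bmod4\in C\}.
\]
For $S\subseteq\{1,\ldots,n\}$, let $R_S$ be the subcode of words of $R$ supported
in $S$.

\begin{defi}
A \emph{core} of $R$ is a set $S$ that maximizes $4\dim R_S-|S|$ and has the
smallest size among such sets.
\end{defi}

The core is empty exactly when the generalized Hamming weights of $R$ satisfy
$d_s\ge4s$ for all $s$. A nonempty core satisfies $|S|<4\dim R_S$.

For $\varepsilon,\eta\in\F_2^g$, viewed as vectors with entries $0$ and $1$, put
\[
b_{\varepsilon,\eta}=\frac1{\Theta_g(Y)}\sum_{z\in\Z^g}(-1)^{\eta\cdot z}
\exp\bigl(-\pi(z+\varepsilon/2)^TY(z+\varepsilon/2)\bigr).
\]
We use two facts from \cite[Section~7.2]{SDS}. The first is the bound and the
Riemann identity
\begin{equation}\label{eq:quartic}
|b_{\varepsilon,\eta}|\le1,\qquad
\sum_{\varepsilon,\eta\in\F_2^g}|b_{\varepsilon,\eta}|^4=2^g.
\end{equation}
The second follows from Edmonds' base packing theorem~\cite{Ed}: a binary code
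with $d_s\ge4s$ for all $s$ has four disjoint information sets. The next proof
applies the H\"older argument of~\cite{SDS} outside the core only.

\begin{prop}\label{prop:core}
Let $S$ be a core of $R$. There is a unimodular lattice $L_1$ of rank $|S|$,
independent of $g$ and $Y$, such that $r(A_4(C))\le r(L_1)$.
\end{prop}

\begin{proof}
Let $L=A_4(C)$, let $E$ be the complement of $S$, and let $\bar R\cong R/R_S$ be
the restriction of $R$ to $E$. Put $\kappa=\dim\bar R$. A subcode of $\bar R$ of
dimension $s$ with support $T$ gives $\dim R_{S\cup T}\ge\dim R_S+s$. By the
choice of $S$, we get $|T|\ge4s$. So $\bar R$ has four disjoint information sets
$I_1,\ldots,I_4\subseteq E$.

Let $L'$ be the sublattice of vectors of $L$ with integer coordinates on $E$. The
map $v\mapsto2v|_E\bmod2$ identifies $L/L'$ with $\bar R$. Choose a representative
$v_a\in L$ for each $a\in\bar R$. The lattice $L_0=L'+\Z^E$ is integral and has
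the form $L_1\oplus\Z^E$ with $L_1\subseteq\R^S$. Since $L=L^*$, a vector
$z\in\Z^E$ lies in $L$ if and only if $z\bmod2\in\bar R^\perp$. Therefore
$[L_0:L']=2^\kappa=[L:L']$. So $L_0$ and $L_1$ are unimodular, and
$L_0\cap L=L'$.

For $x\in L_0$, the map $c\mapsto e^{2\pi i(x,v_c)}$ is a character of $\bar R$,
and it is trivial exactly when $x\in L'$. Write $Y[x]=\sum_{l,l'}Y_{ll'}(x_l,x_{l'})$
for a $g$-tuple $x$, and put $v_a=(v_{a_1},\ldots,v_{a_g})$ for $a\in\bar R^g$.
Orthogonality of characters gives
\[
G_L=\sum_{a\in\bar R^g}G_{L'+v_a}
=2^{-\kappa g}\sum_{a,c\in\bar R^g}\ \sum_{x\in L_0^g}
e^{2\pi i\sum_l(x_l,v_{c_l})}\,e^{-\pi Y[x+v_a]}.
\]
The inner sum factors over $L_1$ and the coordinates in $E$. The factor for $L_1$
is bounded in modulus by the mass of a translate of $L_1$, hence by $G_{L_1}$.
The factor for $i\in E$ has modulus $\Theta_g\,|b_{a(i),c(i)}|$, where
$a(i),c(i)\in\F_2^g$ list the $i$th coordinates of the words in $a$ and $c$. By
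\eqref{eq:quartic} and H\"older's inequality,
\[
\frac{r(L)}{r(L_1)}
\le2^{-\kappa g}\sum_{a,c}\prod_{j=1}^4\prod_{i\in I_j}|b_{a(i),c(i)}|
\le2^{-\kappa g}\prod_{j=1}^4
\Bigl(\sum_{a,c}\prod_{i\in I_j}|b_{a(i),c(i)}|^4\Bigr)^{1/4}.
\]
As $I_j$ is an information set, the pairs $(a(i),c(i))$ with $i\in I_j$ range
independently over $\F_2^g\times\F_2^g$. Each of the four sums on the right is
therefore $2^{\kappa g}$, and $r(L)\le r(L_1)$.
\end{proof}

\begin{thm}\label{thm:z4}
Let $C$ be a self-dual $\Z_4$-code of any length. If its residue code has a core
of size at most $24$, then $A_4(C)$ satisfies \eqref{eq:main}. This is always the
case when the residue code has dimension at most $6$.
\end{thm}

\begin{proof}
Combine Proposition~\ref{prop:core} with Theorem~\ref{thm:main}. If $\dim R\le6$,
a nonempty core has size less than $4\dim R\le24$.
\end{proof}

\section{Conclusion}\label{sec:conclusion}

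We have proved that $\Z^n$ has the largest Gaussian mass in every genus in
comparison with
\begin{itemize}
\item all unimodular lattices of rank at most $24$;
\item all unimodular lattices of defect at most $12$;
\item the lattices of self-dual $\Z_4$-codes with a core of size at most $24$;
\item all lattices built from these by tensor products and by the gluing of
Section~\ref{sec:closure}.
\end{itemize}

The reflection inequality needs an involution other than $-1$. From rank $29$ on
there are unimodular lattices whose only automorphisms are $\pm1$ (the first
example is due to Bacher~\cite{Bacher}), so this method alone cannot reach all
unimodular lattices. The general conjecture, and its special case for arbitrary
self-dual $\Z_4$-codes, are left open even for $g=1$.

\begin{thebibliography}{99}

\bibitem{Bacher} R.~Bacher, Unimodular lattices without nontrivial automorphisms,
\emph{Internat. Math. Res. Notices} (1994), 91--95.

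\bibitem{Bl} H.~F. Blichfeldt, The minimum value of quadratic forms, and the
closest packing of spheres, \emph{Math. Ann.} 101 (1929), 605--608.

\bibitem{BL} M.~F. Bollauf and H.-Y. Lin, On the maximum theta series over
unimodular lattices, preprint.

\bibitem{BFW} R.~E. Borcherds, E.~Freitag and R.~Weissauer, A Siegel cusp form of
degree 12 and weight 12, \emph{J. Reine Angew. Math.} 494 (1998), 141--153.

\bibitem{CRS} H.~C. Chan, C.~A. Rodger and J.~Seberry, On inequivalent weighing
matrices, \emph{Ars Combin.} 21-A (1986), 299--333.

\bibitem{SPLAG} J.~H. Conway and N.~J.~A. Sloane, \emph{Sphere Packings, Lattices
and Groups}, 3rd ed., Springer, 1999.

\bibitem{Ed} J.~Edmonds, Lehman's switching game and a theorem of Tutte and
Nash-Williams, \emph{J. Res. Nat. Bur. Standards} 69B (1965), 73--77.

\bibitem{FILS} J.~Fr\"ohlich, R.~Israel, E.~H. Lieb and B.~Simon, Phase
transitions and reflection positivity.~I, \emph{Comm. Math. Phys.} 62 (1978),
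1--34.

\bibitem{Hel} S.~Helgason, \emph{Differential Geometry, Lie Groups, and Symmetric
Spaces}, Academic Press, 1978.

\bibitem{K1} S.~D. Kominers, Majorization and Gaussian-mass maximality for
Construction-A lattices from binary self-dual codes, arXiv:2606.03482 (2026).

\bibitem{K2} S.~D. Kominers, A sharp reverse Minkowski inequality for the
Gaussian mass of integral unimodular lattices through rank 32, arXiv:2606.01347
(2026).

\bibitem{LRR} B.~Letwin, V.~Reis and T.~Rothvoss, Strongly log-concave measures
and lattices, arXiv:2610.29238 (2026).

\bibitem{Nebe} G.~Nebe, On automorphisms of extremal even unimodular lattices,
\emph{Int. J. Number Theory} 9 (2013), 1933--1959.

\bibitem{OSB} F.~Oggier, P.~Sol\'e and J.-C. Belfiore, Lattice codes for the
wiretap Gaussian channel: construction and analysis, \emph{IEEE Trans. Inform.
Theory} 62 (2016), 5690--5708.

\bibitem{RSD24} O.~Regev and N.~Stephens-Davidowitz, A reverse Minkowski theorem,
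\emph{Ann. of Math.} 199 (2024), 1--49.

\bibitem{RSDint} O.~Regev and N.~Stephens-Davidowitz, A simple proof of a reverse
Minkowski theorem for integral lattices, arXiv:2306.03697.

\bibitem{SDS} M.~Shi, X.~Dai and P.~Sol\'e, Gaussian mass inequalities for
lattices, arXiv:2611.19749 (2026).

\end{thebibliography}

\end{document}
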